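\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\newcommand{\epc}{This proves Claim~\theclaim.}

\title{\bf\Large Three-chromatic obstructions to connected greedy colouring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is \emph{good} if, on each of its connected induced subgraphs, the greedy algorithm is optimal for every connected order. Le and Trotignon asked whether every minimally bad graph has chromatic number~3, and showed that this holds for claw-free graphs. We answer yes for cap-free graphs and for even-hole-free graphs, and we characterize the good even-hole-free graphs by forbidden induced subgraphs. We also prove two results for an arbitrary connected graph whose 3-colourable induced subgraphs are good. If it has a triangle, then colour~1 of every connected greedy colouring meets every maximum clique. Moreover, every order that always continues from the largest possible colour is optimal. We do not settle the question in full.
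\end{abstract}

\section{Introduction}

All graphs are finite and simple, and ``$G$ contains $H$'' refers to induced subgraphs. Given an order of the vertices, the \emph{greedy algorithm} gives each vertex in turn the least positive integer that is missing from its earlier neighbours. Christen and Selkow~\cite{CS79} showed that this is optimal for all orders of all induced subgraphs exactly when the graph has no induced path on four vertices.

An order is \emph{connected} if each of its initial segments induces a connected graph. The resulting colouring is then a \emph{connected greedy colouring}. Following Le and Trotignon~\cite{LT18}, we call $G$ \emph{good} if all connected greedy colourings of all its connected induced subgraphs are optimal, and \emph{bad} otherwise. A bad graph is \emph{minimally bad} if its proper induced subgraphs are good.

\begin{theorem}[see \cite{BCD14}]\label{th:bip}
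A connected greedy colouring of a bipartite graph uses at most two colours.
\end{theorem}

Connected orders were introduced by Hertz and de Werra~\cite{HW89}, who proved that fish-free parity graphs are good. Babel and Tinhofer~\cite{BT94} studied small graphs on which these orders fail. Deciding whether some connected order uses $k$ colours is NP-complete~\cite{BCD14}, already for $k=7$~\cite{BFKS18}. A different line of work asks when \emph{some} connected order is optimal~\cite{MRS20}; this is so for all perfect graphs~\cite{BBD24}.

The closest work to ours is~\cite{LT18}, which lists all minimally bad claw-free graphs. They are all 3-chromatic, and the paper ends by asking whether this holds for every minimally bad graph. A positive answer would mean that goodness is decided by the 3-colourable induced subgraphs alone, however large the cliques are.

We give a partial answer. Our method for general graphs is to delete the first colour class. We show that this always lowers the clique number, and we locate the structure that must be present when the remaining colouring cannot be obtained from a connected order.

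\subsection*{The main results}

We write $\chi$ and $\omega$ for the chromatic and clique numbers. A \emph{hole} is a chordless cycle of length at least~4. A vertex is \emph{complete} to a set if it is adjacent to all its members.

Call a connected order \emph{eager} if it obeys the following rule at each step after the first. If $j$ is the largest colour of a coloured vertex that still has an uncoloured neighbour, then the next vertex has a neighbour of colour~$j$. Priority to large colours is also the idea behind the algorithm of Roussel and Rusu~\cite{RR01} for Meyniel graphs.

\begin{theorem}\label{T1}
Let $G$ be a connected graph whose 3-colourable induced subgraphs are all good.
\begin{enumerate}[label=(\arabic*)]
\item If $\omega(G)\geq 3$, then in every connected greedy colouring of $G$, every maximum clique has a vertex of colour~1.
\item Every eager order colours $G$ optimally, and $\chi(G)\leq\max(3,\omega(G))$.
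\end{enumerate}
\end{theorem}

A \emph{cap} consists of a hole and a vertex with exactly two neighbours on it, these neighbours being adjacent; see~\cite{CCKV99} for cap-free graphs. A cap has exactly one triangle. A cap of $G$ is \emph{heavy} if some edge of its triangle lies in a $K_4$ of $G$. Thus cap-free graphs and $K_4$-free graphs have no heavy cap.

\begin{theorem}\label{T2}
A graph with no heavy cap is good if and only if all its 3-colourable induced subgraphs are good.
\end{theorem}

For even-hole-free graphs we can name the obstructions. A \emph{wheel} consists of a hole and a vertex, the \emph{centre}, with at least three neighbours on it. A \emph{pyramid} consists of a triangle, another vertex, and three paths from this vertex to the three vertices of the triangle. The paths are disjoint apart from their common end, at most one has length~1, and there are no other edges.

A \emph{ring} is a triangle or an odd hole. To \emph{glue} a ring to a graph, at a vertex or along an edge, is to identify that vertex or edge with one of the ring, adding no other edge. Take a ring $Z=z_0z_1\dots z_L$, so that $L$ is even, and glue a ring $Y$ along $z_0z_L$. We obtain four families by gluing further rings:
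\begin{enumerate}[label=(O\arabic*)]
\item a ring $Y'$ along $z_0z_1$;
\item a ring $Y'$ along $z_1z_2$, where $L\geq 4$;
\item a ring $Y'$ at $z_1$;
\item a ring $Y'$ at $z_0$, and a ring $Y''$ along $z_iz_{i+1}$, where $i$ is even and $2\leq i\leq L-4$.
\end{enumerate}
When all rings are triangles, (O1) is the \emph{gem} (a path on four vertices and a vertex complete to it) and (O3) is the \emph{fish}. An \emph{obstruction} is a wheel, a pyramid, or a member of one of these four families.

\begin{theorem}\label{T3}
An even-hole-free graph is good if and only if it contains no obstruction. Every minimally bad even-hole-free graph has chromatic number~3.
\end{theorem}

If $G$ is minimally bad and $\chi(G)\neq 3$, then $\chi(G)\geq 4$ by Theorem~\ref{th:bip}, so its 3-colourable induced subgraphs are good. The three theorems therefore give the following.

\begin{corollary}
A minimally bad graph $G$ with $\chi(G)\neq 3$ satisfies $\chi(G)=\omega(G)\geq 4$, contains a heavy cap and an even hole, and is coloured optimally by every eager order.
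\end{corollary}

\section{Some properties of tame graphs}

Call a graph \emph{tame} if no connected greedy colouring of a connected $K_4$-free induced subgraph uses more than three colours. Tameness is hereditary. The gem is not tame: if $abcd$ is its path and $x$ its other vertex, then the order $a,x,d,b,c$ gives colour~4 to $c$.

The choice of two vertices in the next proof comes from Lov\'asz's proof of Brooks' theorem~\cite{L75}.

\begin{lemma}\label{l:last}
Let $G$ be connected, and neither complete nor a cycle. If all its proper induced subgraphs are good, then $\chi(G-a)=\chi(G)$ for some vertex~$a$.
\end{lemma}

\begin{proof}
We first find non-adjacent vertices $a,b$ such that $G-a-b$ is connected. If $G$ has a cutvertex, take non-cutvertices in two different end-blocks. Otherwise $G$ is 2-connected and has a vertex $c$ of degree at least~3.

If $G-c$ has a cutvertex, then each end-block of $G-c$ has a non-cutvertex adjacent to $c$. Take $a,b$ of this kind in two end-blocks. Then $G-c-a-b$ is connected and contains a neighbour of $c$. If $G-c$ has no cutvertex, take $c$ and a non-neighbour of $c$. If $c$ has no non-neighbour, any two non-adjacent vertices will do.

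Now append $a$ and $b$ to a connected order of $G-a-b$. Since $a$ and $b$ are non-adjacent, the resulting colouring restricts to connected greedy colourings of $G-a$ and of $G-b$. Both are optimal, so $\chi(G)\leq\max(\chi(G-a),\chi(G-b))$.
\end{proof}

\begin{lemma}\label{l:tame}
If all 3-colourable induced subgraphs of $G$ are good, then $G$ is tame.
\end{lemma}

\begin{proof}
It is enough to show that every $K_4$-free induced subgraph is 3-colourable. A minimal one that is not 3-colourable is connected, and is neither complete nor a cycle. Its proper induced subgraphs are 3-colourable and hence good. This contradicts Lemma~\ref{l:last}.
\end{proof}

A \emph{frame} in $G$ is a pair $(I,F)$ of disjoint non-empty sets of vertices such that $I$ is stable and the bipartite graph $B$ formed by the edges between $I$ and $F$ is connected. A \emph{subframe} is a set $T\subseteq I\cup F$ such that $B[T]$ is connected. A frame is \emph{$K_4$-free} if $G[I\cup F]$ is.

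In a connected greedy colouring, every initial segment with at least two vertices is a frame, with $I$ the set of its vertices of colour~1. Indeed, each vertex of $F$ has an earlier neighbour in $I$, and each vertex of $I$ except the first has an earlier neighbour in $F$.

Conversely, call a sequence of distinct vertices of $F$ \emph{admissible} if each one after the first has a common neighbour in $I$ with an earlier one. As $B$ is connected, every admissible sequence extends to an admissible order of $F$. Given such an order, begin with a neighbour in $I$ of its first vertex, and insert every other vertex of $I$ just after its first neighbour in $F$. This is a connected order of $G[I\cup F]$. It gives colour~1 to $I$, and on $F$ it gives the greedy colouring of $G[F]$ with all colours raised by one. Hence:
\begin{quote}
$(*)$ In a $K_4$-free frame of a tame graph, every admissible order colours $G[F]$ greedily with at most two colours.
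\end{quote}

A vertex $x\in F$ is a \emph{junction} of the frame if $B-x$ is connected and $G[F]$ has an induced path $puxq$ in which $u$ and $q$ lie in different components of $G[F]-x$. Equivalently, $B-x$ is connected, $x$ has neighbours in at least two components of $G[F]-x$, and $x$ is not complete to one of these components.

\begin{lemma}\label{l:flat}
If $(I,F)$ is a $K_4$-free frame in a tame graph, then $G[F]$ is bipartite and the frame has no junction.
\end{lemma}

\begin{proof}
By $(*)$, $G[F]$ is bipartite. Suppose that $puxq$ witnesses a junction, and let $C_1\ni p,u$ and $C_2\ni q$ be components of $G[F]-x$. They lie in one component of $G[F]$. Call two vertices of that component \emph{opposite} if they lie on different sides of its bipartition.

Consider a path of $B-x$ that starts in $C_i$ and meets $C_{3-i}$ exactly in its last vertex. Its vertices in $F$ form an admissible sequence in which neither end has an earlier neighbour. So its ends receive the same colour, and by $(*)$ they are not opposite.

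Let $P$ be a shortest path of $B-x$ joining two opposite vertices $a,b$ that lie in the same set $C_i$. It exists because of $p$ and $u$. Suppose that $P$ meets $C_{3-i}$, first in $a'$ and last in $b'$. Then $a'$ is on the side of $a$ and $b'$ is on the side of $b$, contrary to the choice of $P$. So $P$ avoids $C_{3-i}$.

Take a shortest path of $B-x$ from $P$ to $C_{3-i}$, and let $c$ be its last vertex. By the observation above, $c$ is opposite to neither $a$ nor $b$. This is impossible.
\end{proof}

Junctions are the only obstacle to deleting the first colour class.

\begin{lemma}\label{l:delete}
Let $\pi$ be a connected greedy colouring of $G$, and let $F$ be the set of vertices of colour at least~2. If no frame of $G$ has a junction, then $\pi-1$ is a connected greedy colouring of each component of $G[F]$.
\end{lemma}

\begin{proof}
The given order, restricted to $F$, produces $\pi-1$. We add the vertices of $F$ one at a time, and keep for each current component a connected order producing $\pi-1$. Let $x$ be the next vertex, and let $C_1,\dots,C_n$ be the current components in which it has neighbours. If $n=0$, start a new order with $x$. If $n=1$, append $x$ to the order of $C_1$.

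Suppose that $n\geq 2$. Since $x$ is not a junction of the initial segment ending with $x$, it is complete to every $C_i$. Say that $\pi-1$ uses the colours $1,\dots,c_i$ on $C_i$, with $c_1$ largest. Then $\pi(x)-1=c_1+1$. List $C_1$, then $x$, then $C_2,\dots,C_n$, each in its own order. This order is connected. It produces the same colours, because the colour of $x$ exceeds every $c_i$.
\end{proof}

\section{Forbidden structures in frames}

Throughout this section, $G$ is tame. A \emph{spider} is a subdivision of a star with at least three edges. Its \emph{centre} is its vertex of degree at least~3, and its \emph{legs} are the components left when the centre is deleted. A spider in a frame $(I,F)$ is \emph{regular} if it is an induced subgraph of $B$, its centre is in $I$, and the neighbours of the centre in the spider form a clique of $G$.

\begin{lemma}\label{l:triangle}
Let $\Delta\subseteq F$ be a triangle, and let $T$ be a minimal subframe containing $\Delta$. Then $B[T]$ is a regular spider whose leaves are the vertices of $\Delta$, and its legs are induced paths of $G$. In particular, no induced path of $B$ contains a triangle of $G[F]$.
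\end{lemma}

\begin{proof}
We first check that $B[T]$ is a tree. By minimality, $T$ consists of a shortest path $P$ of $B[T]$ between two vertices of $\Delta$ and a shortest path from the third vertex to $P$. If $B[T]$ has a cycle, then the vertex of the second path next to $P$ has two neighbours on $P$. As $B$ is bipartite and $P$ is shortest, they are at distance~2 on $P$. The vertex between them can then be deleted, a contradiction. So $B[T]$ is a tree, and by minimality all its leaves are in $\Delta$.

We show by induction on $|T|$ that this tree is a regular spider. By Lemma~\ref{l:flat}, $G[T]$ contains a $K_4$. If this $K_4$ has a vertex in $I$, that vertex has degree~3 in the tree, and we are done. Otherwise, choose a triangle of the $K_4$ that misses some leaf of the tree. The subtree that it spans is smaller, so it is a regular spider. Since $B[T]$ has at most three leaves, it is a spider with the same centre, and it is regular. This also gives the last statement of the lemma.

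Let $m$ be the centre, and $a_1,a_2,a_3$ its neighbours. We claim that $G[T]-m$ is $K_4$-free. Every vertex of $I\cap T$ other than $m$ has degree~2 in $G[T]$, so a $K_4$ would lie in $F$. Two of its vertices would be on the same leg. With a third one they would form a triangle on an induced path of $B$, which is impossible.

Suppose that the leg starting at $a_1$ has a chord. Both ends of any chord are in $F$. Choose a chord $ff'$, with $f$ before $f'$, such that $f$ is as close to $a_1$ as possible. Delete $m$ and the vertices strictly between $f$ and $f'$, and exchange $I$ and $F$ on the subpath from $a_1$ to $f$.

The new set $I$ is stable, by the choice of $f$ and because $B[T]$ is a tree. The new bipartite graph is connected, through the edges $a_1a_2$, $a_1a_3$ and $ff'$. The triangle $\Delta$ is still contained in $F$. This $K_4$-free frame contradicts Lemma~\ref{l:flat}.
\end{proof}

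The next lemma accounts, in any tame graph, for the two cliques joined by paths that appear as even birdcages in~\cite{LT18}.

\begin{lemma}\label{l:clique}
Every clique $K\subseteq F$ with $|K|\geq 3$ is the set of leaves of a regular spider. In particular, $G[I\cup F]$ has a clique of size $|K|+1$.
\end{lemma}

\begin{proof}
Let $K=\{b_1,\dots,b_t\}$. The case $t=3$ is Lemma~\ref{l:triangle}. For $t\geq4$, induction gives a regular spider $T$ with centre $m$ and legs $L_i$ from $a_i$ to $b_i$, for $i<t$. Any three legs, together with $m$, form a minimal subframe containing their leaves. So each leg is induced in $G$. For $i\neq j$, let $P_{ij}$ be the path formed by $L_i$, $m$ and $L_j$. By Lemma~\ref{l:triangle}, $b_t$ is on no $P_{ij}$, so $b_t\notin T$.

Let $R$ be a shortest path of $B$ from $b_t$ to a vertex $n$ that has a $B$-neighbour in $T$. Suppose that $n$ has a $B$-neighbour on $P_{ij}$. We apply Lemma~\ref{l:triangle} to $b_ib_jb_t$ in one of two ways.
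\begin{enumerate}[label=(\roman*)]
\item Suppose that this neighbour is unique. Then $P_{ij}\cup R$ is a minimal subframe containing the triangle, and the neighbour is its centre. As the legs have no chords, the centre is $m$. So $n\in F$, and $n$ is adjacent to $a_i$ and $a_j$.
\item Suppose that $n$ has several $B$-neighbours on $P_{ij}$. Delete the vertices strictly between the two extreme ones, $c$ and $c'$. What remains of $P_{ij}\cup R$ is a minimal subframe containing the triangle, so $n$ is its centre. Thus $n\in I$, and $c$, $c'$ and the neighbour of $n$ on $R$ form a triangle. As the legs have no chords, one of $c,c'$ is on $L_i$ and the other is on $L_j$.
\end{enumerate}

If $n\in F$, only (i) occurs. So $m$ is the only $B$-neighbour of $n$ in $T$, and $n$ is adjacent to every $a_i$. Then $T\cup R$ is the required spider.

If $n\in I$, only (ii) occurs, so $n$ has a neighbour on every leg. Shorten each $L_i$ so that it starts at the neighbour of $n$ closest to $b_i$. These paths and $R$ form the required spider, with centre $n$.
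\end{proof}

\begin{lemma}\label{l:junction}
If some frame of $G$ has a junction, then $G$ has a heavy cap.
\end{lemma}

\begin{proof}
\setcounter{claim}{0}
Suppose that $G$ has no heavy cap. Choose a frame $(I,F)$ with a junction, witnessed by $puxq$, such that $|I\cup F|$ is minimum. By Lemma~\ref{l:flat}, the frame contains a $K_4$, so $F$ contains a triangle. By Lemma~\ref{l:triangle}, some $m\in I$ is complete to a triangle $a_1a_2a_3$ of $F$.

For $a_i\neq x$, let $U_i$ be the vertex set of the component of $B-x-a_i$ containing $m$, and put $W_i=(I\cup F)\setminus(U_i\cup\{x\})$. Then $B[W_i]$ is connected, and $a_i$ is the only neighbour of $m$ in $W_i$. The sets $W_i$ are disjoint, and no edge of $B$ joins two of them.

Each $W_i$ contains one of $p,u,q$, or contains all neighbours of $x$ in $I$. Otherwise $x$ would be a junction of the smaller frame $U_i\cup\{x\}$. In the first case let $t_i$ be one of $p,u,q$ in $W_i$, and in the second let $t_i=x$. The vertices $t_i$ are distinct. Let $P_i$ be a shortest path of $B[W_i\cup\{t_i\}]$ from $a_i$ to $t_i$. Any two of these paths form, with $m$, an induced path of $B$.

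\begin{claim}\label{c:cross}
For any such choice, $a_ia_j$ is the only edge of $G$ between $P_i$ and $P_j$.
\end{claim}

Otherwise, take a shortest path from $a_i$ to $a_j$ in $G[P_i\cup P_j]$ that does not use the edge $a_ia_j$. If it has length~2, its middle vertex is in $F$, and we have a triangle on an induced path of $B$. This contradicts Lemma~\ref{l:triangle}. If it is longer, it closes a hole that forms a heavy cap with $m$. \epc

\smallskip
\noindent{\bf Case 1:} $x$ is one of the $a_i$, say $x=a_3$.

Here $m$ is adjacent to $x$, so $t_1,t_2\in\{p,u,q\}$. Suppose first that $a_1$ and $a_2$ are not in the component of $G[F]-x$ containing $u$. Then either of them may play the role of $q$. Taking $q=a_1$ shows that $W_2$ contains $p$ or $u$, and taking $q=a_2$ shows the same for $W_1$. The edge $pu$ now contradicts Claim~\ref{c:cross}.

So $a_1$ and $a_2$ are in the component of $u$. We cannot have $\{t_1,t_2\}=\{p,u\}$, since Claim~\ref{c:cross} would then make $p$ adjacent to $x$. Hence we may assume that $t_1=q$. Let $r_0\dots r_\ell$ be a shortest path of $G[P_1]$ from $r_0=a_1$ to $r_\ell=q$. We have $\ell\geq2$, because $a_1$ and $q$ are in different components of $G[F]-x$.

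Let $j\geq2$ be least such that $x$ is adjacent to $r_j$. If $x$ is not adjacent to $r_1$, then $xr_0\dots r_j$ is a hole, and it forms a heavy cap with $m$. So $x$ is adjacent to $r_1$. Then $j\geq3$, for otherwise $x$ and $mr_0r_1r_2$ form a gem. The hole $xr_1\dots r_j$ now forms a cap with $r_0$. This cap is heavy because of the edge $xr_0$, a contradiction.

\smallskip
\noindent{\bf Case 2:} $x$ is none of the $a_i$.

Among any three vertices of $puxq$, two are adjacent. By Claim~\ref{c:cross}, we may therefore assume that $t_1=a_1=u$ and $t_2=a_2=p$. The same claim excludes $t_3=x$, so $t_3=q$. Let $r_0\dots r_\ell$ be a shortest path of $G[P_3]$ from $r_0=a_3$ to $r_\ell=q$. Its only vertex adjacent to $p$ or $u$ is $r_0$. Let $j\geq1$ be least such that $x$ is adjacent to $r_j$.

If $x$ is not adjacent to $r_0$, then $ur_0\dots r_jx$ is a hole, and it forms a heavy cap with $p$. So $x$ is adjacent to $r_0$. Then $j\geq2$, for otherwise $r_0$ and $puxr_1$ form a gem. The hole $xr_0\dots r_j$ now forms a cap with $u$. This cap is heavy because of the edge $ur_0$, a contradiction.
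\end{proof}

\section{Proofs of Theorems \ref{T1} and \ref{T2}}

By Theorem~\ref{th:bip}, a connected greedy colouring with at most three colours is optimal. A colouring with $k\geq4$ colours is optimal if the graph contains $K_k$, and this is what we prove in each case.

\begin{proof}[Proof of Theorem~\ref{T1}]
By Lemma~\ref{l:tame}, $G$ is tame. A connected greedy colouring of $G$ defines a frame. A maximum clique that misses colour~1 would give a larger clique by Lemma~\ref{l:clique}. This proves~(1).

Let $\pi$ come from an eager order, and let $H_j$ be the subgraph induced by the vertices of colour at least $j$. Suppose that a vertex $x$ of $H_j$ has no earlier neighbour in $H_j$. By eagerness, no earlier vertex of $H_j$ is adjacent to $x$ or to a later vertex. So $x$ is the first vertex of its component of $H_j$. It follows that $\pi-j+1$ is a connected greedy colouring of each component of $H_j$.

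Suppose that $\pi$ uses $k\geq4$ colours. Some component of $H_{k-3}$ receives four colours, so it contains $K_4$ by tameness. If $H_{j+1}$ contains $K_t$ with $t\geq4$, apply Lemma~\ref{l:clique} to the frame formed by the component of $H_j$ containing this clique. It shows that $H_j$ contains $K_{t+1}$. Hence $G=H_1$ contains $K_k$. Since eager orders exist, (2) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
One direction is trivial. For the other, by Lemma~\ref{l:tame} it suffices to prove the following for all $k\geq4$: if a tame graph $G$ with no heavy cap has a connected greedy colouring $\pi$ with $k$ colours, then $G$ contains $K_k$.

For $k=4$ this is the definition of tameness. Let $k\geq5$, and let $(I,F)$ be the frame defined by $\pi$. By Lemmas~\ref{l:junction} and~\ref{l:delete}, some component of $G[F]$ has a connected greedy colouring with $k-1$ colours. This component is tame and has no heavy cap, so by induction it contains $K_{k-1}$. By Lemma~\ref{l:clique}, $G$ contains $K_k$.
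\end{proof}

\section{Proof of Theorem \ref{T3}}

We use two known results. A \emph{theta} consists of two non-adjacent vertices joined by three internally disjoint paths, with no other edges. A \emph{prism} consists of two disjoint triangles joined by three disjoint paths, with no other edges. Both contain an even hole, since two of the three paths have the same parity.

\begin{theorem}[see \cite{CCKV97}]\label{th:us}
A connected graph that contains no theta, prism, pyramid or wheel is complete, or is a hole, or has a clique cutset.
\end{theorem}

Gem-free chordal graphs are distance-hereditary~\cite{BM86}, and hence are parity graphs. So the theorem of Hertz and de Werra has the following consequence, also used in~\cite{LT18}.

\begin{theorem}[see \cite{BM86,HW89}]\label{th:chordal}
A chordal graph that contains neither a gem nor a fish is good.
\end{theorem}

\begin{lemma}\label{l:obs}
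Every even-hole-free obstruction contains a bad 3-colourable graph.
\end{lemma}

\begin{proof}
A wheel whose centre is complete to its hole contains a gem. All other obstructions are easily seen to be 3-colourable. We give, for each of them, a connected order of an induced subgraph that uses four colours.

\emph{Wheels.} The hole is odd, and so is the length of each of its paths between consecutive neighbours of the centre. Let $u$ be one of these neighbours. Colour the hole minus $u$ alternately with 1 and~2. Both $u$ and the centre now see both colours, so they receive 3 and~4.

\emph{Pyramids.} All three holes are odd, so the three paths have the same parity. Colour the tree obtained by deleting the triangle, starting from a neighbour of the triangle. Every vertex of the triangle then sees colour~1, so the triangle receives 2, 3 and~4.

(O1). Colour $Y'-z_0$ alternately so that $z_1$ receives 2. Then $z_0$ receives 3. Continuing along $Z$ gives colour~2 to $z_{L-1}$. Colouring $Y-z_0-z_L$ from the neighbour of $z_0$ gives colour~1 to the neighbour of $z_L$. So $z_L$ receives~4.

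(O2) and (O3). Colour $Y'-z_1$ alternately, so that $z_1$ then receives 3. Continue with colours 1 and~2 along $Z$ up to $z_L$, and then along $Y-z_0$. The two ends of $Y-z_0$ have different colours, so $z_0$ receives~4.

(O4). Colour $Y'$ so that $z_0$ receives 3. Continue along $Z$ up to $z_i$, which receives 2, and then around $Y''$, so that $z_{i+1}$ receives~3. Continuing along $Z$ gives colour~2 to $z_{L-1}$. Finish as for (O1).
\end{proof}

Theorem~\ref{T3} follows from Lemma~\ref{l:obs}, Theorem~\ref{th:bip} and the next lemma.

\begin{lemma}
Let $G$ be even-hole-free and contain no obstruction. If $G$ has a connected greedy colouring with $k\geq4$ colours, then $G$ contains $K_k$.
\end{lemma}

\begin{proof}
\setcounter{claim}{0}
Let $G$ be a counterexample with as few vertices as possible, and let $\pi$ be the colouring. By minimality, the last vertex $v$ is the only one of colour $k$. Chordal graphs are perfect, so by Theorem~\ref{th:chordal}, $G$ has a hole. A \emph{side} of a hole is a component of the graph obtained by deleting that hole.

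\begin{claim}\label{c:side}
The neighbours on a hole of any of its sides form a single vertex or an edge.
\end{claim}

Otherwise, there is an induced path whose ends are non-adjacent vertices of the hole and whose interior lies in the side. The hole and this path induce a graph that is neither complete nor a hole. It has no clique cutset: deleting a clique leaves the rest of the hole connected, and every subpath of the interior of the path has two non-adjacent neighbours. This contradicts Theorem~\ref{th:us}. \epc

\smallskip
We say accordingly that a side is \emph{at} a vertex or \emph{on} an edge. A side on an edge contains a path that forms a ring with that edge. So, by (O1), no hole has sides on two consecutive edges. Fix a hole $Z$.

\begin{claim}\label{c:vertex}
The vertex $v$ is not in a side of $Z$ at a vertex.
\end{claim}

Suppose that $v$ is in a side $S$ at $a$. If the order starts in $S\cup\{a\}$, then $G[S\cup\{a\}]$ is a smaller counterexample. Otherwise all vertices before $a$ are outside $S$. Replace the vertices outside $S\cup\{a\}$ by a clique of $\pi(a)-1$ new vertices complete to $a$, and colour these first. The colours on $S\cup\{a\}$ are unchanged.

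The new graph is smaller, because $a$ had at least $\pi(a)-1$ neighbours and some non-neighbour outside $S$. It has no $K_k$ and no even hole. Obstructions are $K_4$-free and have minimum degree at least~2. So an obstruction that uses new vertices uses exactly two of them, and these form with $a$ the ring $Y'$ of (O3) or (O4). Replacing this triangle by $Z$ gives an obstruction in $G$. Thus the new graph is a smaller counterexample. \epc

\smallskip
If $v$ is on $Z$, then it has a neighbour in a side, and this side is on an edge because $G-v$ is connected. So in all cases there is a side $S$ on an edge $ab$ of $Z$ such that $v\in S\cup\{a,b\}$. We may assume that $a$ precedes $b$. Write $Z=z_0\dots z_L$ with $z_0=a$ and $z_L=b$, and put $a'=z_1$ and $b'=z_{L-1}$. Let $D$ be the component of $G-a-b$ containing $a'$ and $b'$.

There is no side on $aa'$ or on $bb'$. Hence $a'$ is the only neighbour of $a$ in $D$, and $b'$ is the only neighbour of $b$ in $D$. By (O2), there is no side on $z_1z_2$ or on $z_{L-2}z_{L-1}$. By (O3), no side at $a'$ or $b'$ contains two neighbours of that vertex.

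It follows that no two neighbours of $a'$ other than $a$ are joined by a path in $G-a-a'$. So, if $a'$ precedes $a$, it has at most one earlier neighbour, and $\pi(a')\leq2$. Likewise, if $b'$ precedes $b$, then $\pi(b')\leq2$.

Let $\sigma$ be the restriction of the order to $G-D$; it is connected. If the original order starts in $D$, then $a$ is the first vertex of $\sigma$ and $\pi(a)\leq2$. Otherwise all of $D$ comes after $a$.

\begin{claim}\label{c:needed}
The vertex $b'$ precedes $b$, has a smaller colour than $b$, and is the only earlier neighbour of $b$ with its colour.
\end{claim}

Otherwise $\sigma$ reproduces $\pi$ on $G-D$, provided that its first vertex is given its original colour. If that colour is 2, we obtain the same colouring by exchanging the first two vertices, as in~\cite{LT18}. So $G-D$ is a smaller counterexample. \epc

\begin{claim}\label{c:high}
We have $\pi(b')=2$ and $\pi(a)\geq3$.
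\end{claim}

Let $G'$ be obtained by replacing $D$ with one vertex $d$ adjacent to $a$ and $b$. It is smaller than $G$, and has no $K_k$ and no even hole.

Suppose that an obstruction of $G'$ contains $d$. In it, $d$ has degree~2 and lies in a triangle. So the obstruction is not a wheel or a pyramid, and $abd$ is one of its rings $Y$, $Y'$, $Y''$. Replacing this triangle by our hole $Z$ gives an obstruction in $G$. Hence $G'$ contains no obstruction.

By Claim~\ref{c:needed}, $\pi(a)\neq\pi(b')$. If the present claim fails, then either $\pi(b')=1$ and $\pi(a)\geq2$, or $\pi(b')=2$ and $\pi(a)=1$. If $\pi(b')=1$ and the original order starts in $D$, put $d$ at the beginning of $\sigma$. In all other cases, insert $d$ just after $a$. Then $d$ receives the colour $\pi(b')$, and the other colours are unchanged. So $G'$ is a smaller counterexample. \epc

\smallskip
In particular, the order does not start in $D$. The vertex $a$ has earlier neighbours $s$ and $p$ of colours 1 and~2. They lie in one component $S'\neq D$ of $G-a-b$, because the vertices before $a$ induce a connected graph. By Claim~\ref{c:needed}, $p$ is not adjacent to $b$.

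\begin{claim}\label{c:pendant}
The set $S'$ is a side of $Z$ at $a$.
\end{claim}

Otherwise $b$ has a neighbour in $S'$. Let $R$ be a shortest path in $S'$ from $p$ to a neighbour of $b$, and let $r$ be the last neighbour of $a$ on $R$. The part of $R$ from $r$ onwards forms a ring $X$ with $a$ and $b$.

If $r\neq p$, the part of $R$ between $r$ and the previous neighbour of $a$ forms another ring with $a$. This ring is glued to $X$ along $ar$, and $Z$ is glued to $X$ along $ab$. We obtain (O1).

If $r=p$, then $X$ is a hole and $s\notin X$. The side of $X$ containing $s$ has a neighbour in $X-a-b$, since $S'$ is connected. By Claim~\ref{c:side}, it is on the edge $ap$. But $D$ is a side of $X$ on $ab$, so $X$ has sides on two consecutive edges, a contradiction. \epc

\smallskip
The initial segment ending with $b'$ is connected and avoids $b$. In $G-b$, the vertex $z_{i+1}$ separates the first vertex of the order from all its other neighbours, except $z_i$ and those in sides on $z_iz_{i+1}$. So $z_0,\dots,z_{L-1}$ are coloured in this order. Moreover, if there is no side on $z_iz_{i+1}$, then $z_i$ is the only earlier neighbour of $z_{i+1}$.

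Suppose that there is no side on $z_iz_{i+1}$ for any even $i\leq L-2$. Since $\pi(z_0)\neq1$, induction shows that $z_1,z_3,\dots,z_{L-1}$ all have colour~1. This contradicts Claim~\ref{c:high}.

So there is a side on $z_iz_{i+1}$ for some even $i\leq L-2$, and we have seen that $i\neq0$ and $i\neq L-2$. This side gives a ring glued along $z_iz_{i+1}$. The side $S$ gives a ring glued along $ab$. By Claim~\ref{c:pendant}, and since $S'$ contains two neighbours of $a$, the side $S'$ gives a ring glued at $a$. Together with $Z$, these rings form (O4), a contradiction.
\end{proof}

\section{Conclusion}

The question of Le and Trotignon remains open for graphs that contain both a heavy cap and an even hole. In particular, it remains open for perfect graphs. The complexity of recognizing good graphs is also still open.

Lemma~\ref{l:clique} holds in every tame graph, so what is missing is a replacement for Lemma~\ref{l:delete} when junctions are present. They do occur in tame graphs. Take a clique $\{y,u,f,x\}$, a vertex $p$ adjacent to $y$ and $u$, and a path $fnqx$ with two new interior vertices. A direct check shows that this graph is tame, and $x$ is a junction of the frame with $I=\{y,n\}$ and $F=\{p,u,f,x,q\}$. By Lemma~\ref{l:tame} and Theorem~\ref{th:bip}, a positive answer to the following question would settle the general case.

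\smallskip
\noindent\textbf{Open question.} If a connected greedy colouring of a tame graph uses $k\geq5$ colours, must the graph contain $K_k$?

\end{document}
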